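\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathds{Z}}
\newcommand{\N}{\mathds{N}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\E}{\mathds{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dd}{\,\mathrm{d}}

\title[The self-repelling random walk with directed edges]{A short proof of the superdiffusive limit theorem for the self-repelling random walk with directed edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marêché and Mountford proved that the self-repelling random walk with directed edges, observed after a large inverse local time, has a continuous non-trivial scaling limit when space is divided by $n$ and time by $n^{3/2}$. We give a short proof of their theorem. We recover the trajectory from the order in which the walk makes its left jumps. This order can be read from a family of coalescing random walks with i.i.d.\ increments, and tightness follows from a first moment bound for the same family. No reflected process appears. The proof covers every scale $n\to\infty$ that is negligible with respect to the initial local time.
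\end{abstract}

\maketitle

\section{Introduction}

Amit, Parisi and Peliti \cite{APP} proposed the ``true'' self-avoiding walk as a model of a particle that is pushed away from the places where it has spent time. Tóth \cite{Toth} analysed a version on $\Z$ in which the repulsion comes from the crossings of undirected edges. His method is of Ray--Knight type: at an inverse local time, the local times form a Markov chain indexed by space. Tóth and Werner \cite{TW} then built the continuous counterpart of this walk, the true self-repelling motion, out of coalescing Brownian motions.

We consider the variant with directed edges, due to Tóth and Vető \cite{TV}. Fix a non-decreasing, non-constant function $w:\Z\to(0,\infty)$. For a nearest-neighbor path $(X_m)_{m\in\N}$ on $\Z$, set
\[
\ell^\pm_{m,i}=|\{0\le k<m : X_k=i,\ X_{k+1}=i\pm1\}|,\qquad \Delta_{m,i}=\ell^-_{m,i}-\ell^+_{m,i}.
\]
The walk starts from $X_0=0$ and moves according to
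\[
\Prob(X_{m+1}=X_m\pm1\mid X_0,\dots,X_m)=\frac{w(\pm\Delta_{m,X_m})}{w(\Delta_{m,X_m})+w(-\Delta_{m,X_m})}.
\]
Its inverse local times are $\bT^\pm_{h,i}=\inf\{m\ge0:\ell^\pm_{m,i}=h\}$. We extend $X$ to real times by linear interpolation.

On large scales the local time profile of this walk is a deterministic triangle \cite{TV}, and $X_m/\sqrt m$ is asymptotically uniform on $[-1,1]$ \cite{MPV}. Marêché and Mountford \cite{MM} showed that the diffusively rescaled trajectory nevertheless has no limit. Their main theorem gives a limit in shorter time windows, under a superdiffusive scaling. We prove it in the following form.

\begin{theorem}\label{thm_main}
Let $(i_N)$ be a sequence of integers, and let $(h_N)$, $(n_N)$ be sequences of positive integers such that $n_N\to\infty$ and $h_N/n_N\to\infty$. Fix a sign, write $n=n_N$ and $T_0=\bT^\pm_{h_N,i_N}$, and set
\[
Y^N_t=\frac{X_{T_0+tn^{3/2}}-X_{T_0}}{n},\qquad t\ge0.
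\]
Then $Y^N$ converges in distribution in $C([0,\infty))$, for the topology of locally uniform convergence. Almost surely, the limit is not the null function.
\end{theorem}

The theorem of \cite{MM} is the case $i_N=\lfloor Nx\rfloor$, $h_N=\lfloor N\theta\rfloor$ and $n_N\le N^{1/\alpha}$, where $x\in\R$, $\theta>0$ and $\alpha>1$. For a given sign, the limit in Theorem \ref{thm_main} does not depend on the sequences, since any two choices can be interleaved.

The proof in \cite{MM} stops the walk each time it has moved by $\varepsilon n$, and follows the environment $(\Delta_{m,i})_{i\in\Z}$ from one such time to the next. Each environment is approximately a random walk reflected on, then absorbed by, the previous one. This calls for a comparison with reflected walks, a study of iterated reflected Brownian motions, and a combinatorial argument showing that the stopping times do not accumulate.

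The closest other works deal with undirected edges. Newman and Ravishankar \cite{NR} proved that a discrete model introduced in \cite{TW} converges to the stationary true self-repelling motion. Kosygina and Peterson \cite{KP} obtained the functional limit theorem for the walk of \cite{Toth} by inverting a joint Ray--Knight theorem. Kosygina, Marêché, Mountford and Peterson \cite{KMMP} made this inversion into a general criterion, which needs no candidate for the limit. Its input is the joint convergence of two-sided local time profiles, together with their merging and absorption points. It concerns walks observed from time $0$, and its authors note that one of its assumptions fails for the present model.

Our proof needs less information. We only use the part of each local time profile that lies to the right of the walker. After centering, it is an ordinary random walk, up to an event of vanishing probability. We need neither reflection nor convergence of merging points, and we study no environment in the limit. Besides textbook results, we quote only two basic facts from \cite{TV}, which are stated in Section \ref{sec_flow}.

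Several ideas come from earlier work. The Markov chains attached to the sites are those of \cite{Toth,TV}. That coalescing curves order the points of the plane, with area playing the role of time, is the principle of the construction in \cite{TW}; see \cite{Mareche} for a recent account. Borga and Maazoun \cite{BM} prove limit theorems for permutations by reading the order of finitely many points from coalescing walks, and we proceed in the same spirit. The martingale argument of Lemma \ref{lem_coalescing} follows Norris and Turner \cite{NT}. Bounds like those of Lemma \ref{lem_density} are standard in proofs of convergence to the Brownian web, see \cite{NRS}. In view of \cite{TW,NR}, we expect the limit to be a multiple of the stationary true self-repelling motion. We neither prove nor use this.

Section \ref{sec_outline} describes the argument informally. Section \ref{sec_proof} deduces Theorem \ref{thm_main} from three propositions, which are proved in Sections \ref{sec_flow}, \ref{sec_crossings} and \ref{sec_order} respectively.

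\section{Outline of the proof}\label{sec_outline}

Represent the $h$-th left jump from the site $i$ by the point $(i,h)$ of the plane. Divide the first coordinate by $n$ and, after centering, the second by $\sqrt n$. Each left jump then occupies a cell of area $n^{-3/2}$. About half of the steps are left jumps, so the rescaled time at which a point is visited is twice the area of the set of points visited before it. The trajectory is therefore determined by the order of the visits. In fact the moments of a truncated version of $\int f(s)Y^N_s\dd s$ only involve the relative order of finitely many points.

To compare $(i,h)$ and $(j,h')$ with $i<j$, it suffices to know the number of left jumps from $j$ at time $\bT^-_{h,i}$. This number is obtained by applying to $h$ a random non-decreasing map for each site between $i$ and $j$, and these maps are independent. Their orbits converge to coalescing Brownian motions. Hence the order of finitely many points converges in distribution.

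For tightness, take sites $a<j<b$ at mutual distances of order $n$. When the walker is to the left of $a$, the local time at $j$ belongs to a random set $U_j$. When the walker is at $b$, it belongs to another random set $V_j$. These sets are independent and, because of coalescence, have density $O(n^{-1/2})$. In the relevant range of heights they are thus typically at distance of order $\sqrt n$ from each other. So every passage between $a$ and $b$, in either direction, uses order $\sqrt n$ jumps at most sites $j$. It must then last a time of order $n^{3/2}$.

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

The process $-X$ has the same law as $X$, and $\bT^+_{h,i}$ for $X$ is $\bT^-_{h,-i}$ for $-X$. As $i_N$ is arbitrary, we may assume from now on that $T_0=\bT^-_{h_N,i_N}$. Then $X_{T_0}=i_N-1$. We write
\[
\ell_m(i)=\ell^-_{m,i},\qquad \bar h(i)=h_N-\frac{|i|-|i_N|}{2}.
\]
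To a point $z=(x,y)\in\R^2$ we associate
\[
i(z)=i_N+\lfloor nx\rfloor,\qquad h(z)=\lfloor \bar h(i(z))+y\sqrt n\rfloor,\qquad T(z)=\bT^-_{h(z),i(z)}.
\]
On any bounded set of points we have $h(z)\ge 3h_N/4$ for $N$ large, so $T(z)$ is well defined there. Note that $T(0)=T_0$. The \emph{cell} of the jump completed at time $\bT^-_{h,i}$ is the set $\{z: i(z)=i,\ h(z)=h\}$. It is a rectangle with sides $1/n$ and $1/\sqrt n$. Finally, let $\mathcal H(K,t,M)$ be the event
\[
\bigl\{|\ell_m(i)-\bar h(i)|\le M\sqrt n\ \text{ whenever } |i-i_N|\le Kn \text{ and } T_0\le m\le T_0+tn^{3/2}\bigr\}.
\]

Here are the three propositions that will be proved later.

\begin{proposition}\label{prop_heights}
For any $K\in\N^*$ and $t,\varepsilon>0$, there is $M\ge1$, depending only on $w,K,t,\varepsilon$, such that $\liminf_N\Prob(\mathcal H(K,t,M))\ge1-\varepsilon$.
\end{proposition}

\begin{proposition}\label{prop_crossings}
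For any real $u<v$ and $t,\varepsilon>0$, there is $\delta>0$, depending only on $w,u,v,t,\varepsilon$, such that
\[
\limsup_N\Prob\bigl(\exists\, s,s'\in[0,t]:\ |s-s'|\le\delta,\ Y^N_s\le u,\ Y^N_{s'}\ge v\bigr)\le\varepsilon.
\]
\end{proposition}

\begin{proposition}\label{prop_order}
If $z_1,\dots,z_k\in\R^2$ have distinct first coordinates, then the array $(\one_{\{T(z_p)<T(z_q)\}})_{1\le p,q\le k}$ converges in distribution.
\end{proposition}

We deduce three lemmas from them.

\begin{lemma}\label{lem_tight}
The sequence $(Y^N)$ is tight in $C([0,\infty))$.
\end{lemma}

\begin{lemma}\label{lem_integrals}
If $f:[0,\infty)\to\R$ is continuous with compact support, then $\int_0^\infty f(s)Y^N_s\dd s$ converges in distribution.
\end{lemma}

\begin{lemma}\label{lem_not_null}
Any limit point in distribution of $(Y^N)$ is almost surely not the null function.
\end{lemma}

These lemmas imply Theorem \ref{thm_main}. Indeed, by Lemma \ref{lem_integrals} and the Cramér--Wold device, the law of $(\int f_1Y,\dots,\int f_kY)$ is the same for all limit points $Y$. Letting the $f_p$ approximate Dirac masses, we see that all limit points have the same finite-dimensional marginals. Lemmas \ref{lem_tight} and \ref{lem_not_null} give the rest.

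\begin{proof}[Proof of Lemma \ref{lem_tight}]
Let $\varepsilon>0$. Proposition \ref{prop_crossings}, applied to the intervals $[0,1]$ and $[-1,0]$ with $t=1$, gives $\delta\in(0,1]$ such that $\limsup_N\Prob(\sup_{[0,\delta]}|Y^N|\ge1)\le\varepsilon$. This $\delta$ does not depend on the sequence $(n_N)$. For $K\in\N^*$ we may therefore replace $n$ by $Kn$, which turns $Y^N_s$ into $K^{-1}Y^N_{K^{3/2}s}$. Given $t>0$, we choose $K$ with $\delta K^{3/2}\ge t$ and obtain
\[
\limsup_N\Prob\Bigl(\sup_{[0,t]}|Y^N|\ge K\Bigr)\le\varepsilon.
\]
Let $k\in\N^*$. If two values in $[-K,K]$ differ by at least $2/k$, then one of the $2Kk$ intervals $[j/k,(j+1)/k]$, $-Kk\le j<Kk$, lies between them. Applying Proposition \ref{prop_crossings} to each of these intervals, with $\varepsilon/(2Kk)$ in place of $\varepsilon$, we find $\delta'>0$ such that
\[
\limsup_N\Prob\bigl(\exists\, s,s'\in[0,t]:\ |s-s'|\le\delta',\ |Y^N_s-Y^N_{s'}|\ge2/k\bigr)\le2\varepsilon.
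\]
Since $Y^N_0=0$, this proves tightness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_integrals}]
We use twice the following consequence of the completeness of the Prokhorov metric. Real random variables $\xi_N$ converge in distribution if, for each $\varepsilon>0$, there are $\xi'_N$ converging in distribution with $\limsup_N\Prob(|\xi_N-\xi'_N|>\varepsilon)\le\varepsilon$.

Let $f$ vanish outside $[0,t]$, and let $\varepsilon>0$. By Lemma \ref{lem_tight} and Proposition \ref{prop_heights}, we can choose $K\in\N^*$ and $M$ so that the event
\[
\mathcal E=\Bigl\{\sup_{[0,t+1]}|Y^N|\le K-1\Bigr\}\cap\mathcal H(K,t+1,M)
\]
has probability at least $1-\varepsilon$ for $N$ large. Let $B=[-K,K]\times[-M-1,M+1]$, with area $|B|$. Writing $z=(x,y)$ and $\chi(z,z')=\one_{\{T(z)<T(z')\}}$, we set
\[
\tau(z)=2\int_B\chi(0,z')\chi(z',z)\dd z',\qquad F_N(f)=2\int_B\chi(0,z)\,x\,f(\tau(z))\dd z.
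\]
It is enough to show that $F_N(f)$ converges in distribution, and that $(F_N(f)-\int fY^N)\one_{\mathcal E}$ tends to $0$ in probability.

\emph{Convergence of $F_N(f)$.} Let $g$ be a polynomial and $k\in\N^*$. Expanding the powers of the integrals, we write $\E(F_N(g)^k)$ as a finite linear combination, with coefficients independent of $N$, of terms
\[
\int_{B^r}P(x_1,\dots,x_r)\,\E(\Pi)\dd z_1\cdots\mathrm dz_r.
\]
Here $P$ is a monomial and $\Pi$ is a product of factors $\chi(0,z_p)$ and $\chi(z_p,z_q)$. By Proposition \ref{prop_order}, $\E(\Pi)$ converges whenever $0,x_1,\dots,x_r$ are distinct. By dominated convergence, all moments of $F_N(g)$ converge. These variables are uniformly bounded, so they converge in distribution. Moreover
\[
|F_N(f)-F_N(g)|\le2K|B|\sup_{[0,2|B|]}|f-g|,
\]
so $F_N(f)$ converges in distribution by the Weierstrass theorem.

\emph{Comparison with the integral.} Assume that $\mathcal E$ occurs and $N$ is large. Let $S_1<\dots<S_{\bar k}$ be the times in $(T_0,T_0+(t+1)n^{3/2}]$ at which a left jump is completed. Let $C_k$ be the cell of the $k$-th of these jumps, and $s_k=(S_k-T_0)n^{-3/2}$. By the definition of $\mathcal E$, all the $C_k$ are contained in $B$. Hence, for $z=(x,y)\in C_k$,
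\[
\tau(z)=2(k-1)n^{-3/2}\qquad\text{and}\qquad|x-Y^N_{s_k}|\le1/n.
\]
The length of a nearest-neighbor path is twice its number of left jumps plus its displacement. This gives
\[
|s_k-2kn^{-3/2}|\le Kn^{-1/2}\qquad\text{and}\qquad2\bar kn^{-3/2}\ge t+1-Kn^{-1/2}>t.
\]
If $z\in B$ is in none of the $C_k$ and $T(z)>T_0$, then $T(z)>S_{\bar k}$. In that case $\tau(z)\ge2\bar kn^{-3/2}>t$, so $f(\tau(z))=0$. Therefore
\[
F_N(f)=2n^{-3/2}\sum_{k=1}^{\bar k}f\bigl(2(k-1)n^{-3/2}\bigr)Y^N_{s_k}+O(1/n).
\]
Compare the $k$-th term with the integral of $fY^N$ over $[2(k-1)n^{-3/2},2kn^{-3/2}]$; these intervals cover $[0,t]$. We find that $|F_N(f)-\int fY^N|$ is at most a constant times
\[
1/n+\omega_f(2n^{-3/2})+\omega_N\bigl((K+2)n^{-1/2}\bigr),
\]
where $\omega_f$ is the modulus of continuity of $f$ and $\omega_N$ is that of $Y^N$ on $[0,t+1]$. By Lemma \ref{lem_tight}, this tends to $0$ in probability.
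\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_not_null}]
Let $\varepsilon>0$, and take $M$ from Proposition \ref{prop_heights} with $K=t=1$. Suppose that $\mathcal H(1,1,M)$ occurs and that $\sup_{[0,1]}|Y^N|<1/(9M)$. The $\lfloor n^{3/2}\rfloor$ steps after $T_0$ include at least $(\lfloor n^{3/2}\rfloor-n)/2$ left jumps. These jumps start from at most $2n/(9M)+1$ sites, and at most $2M\sqrt n$ of them start from any one site. Since $4/9<1/2$, this is impossible for $N$ large. Thus the open set $\{\sup_{[0,1]}|Y|<1/(9M)\}$ has probability at most $\varepsilon$ under any limit point. It contains the null function, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Auxiliary chains and local time profiles}\label{sec_flow}

The direction of a jump from $i$ depends only on the earlier jumps from $i$. The walk can thus be built from independent lists of directions, one for each site. Let $R_i(h)$ be the number of right jumps that precede the $h$-th left jump in the list at $i$, with $R_i(0)=0$, and set $\eta_i(h)=R_i(h)-h$. The $\eta_i$, $i\in\Z$, are independent copies of a Markov chain $\eta$ started from $0$. With $r(j)=w(-j)/(w(j)+w(-j))$, its transition probability from $a$ to $a'$ is
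\begin{equation}\label{eq_transitions}
(1-r(a'+1))\prod_{j=a}^{a'}r(j)\quad\text{if }a'\ge a-1,\qquad 0\quad\text{otherwise}.
\end{equation}
In particular, $\eta$ is irreducible and aperiodic. We quote the following two facts.
\begin{itemize}
\item \cite[Proposition 1]{TV}. Almost surely, all the times $\bT^\pm_{h,i}$ are finite.
\item \cite[Lemma 1]{TV}. The chain $\eta$ has the invariant probability measure $\rho$ for which $\rho(a)=\rho(-1-a)$ is proportional to $\prod_{j=1}^a w(-j)/w(j)$ for $a\ge0$. There are constants $C,c>0$ such that $\sum_a|\Prob(\eta(h)=a)-\rho(a)|\le Ce^{-ch}$ for all $h\ge0$.
\end{itemize}
The assumptions on $w$ show that $\rho$ has exponential tails. Its mean is $-1/2$, and we denote its variance by $\sigma^2>0$. Let $(\bar\eta(h))_{h\in\Z}$ be the stationary version of $\eta$. By the convergence theorem for Markov chains,
\begin{equation}\label{eq_mixing}
(\bar\eta(0),\bar\eta(d))\text{ converges in distribution to }\rho\otimes\rho\text{ as }|d|\to\infty.
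\end{equation}

For each $N$, we couple $\eta_i$ with a copy $\bar\eta_i$ of $\bar\eta$, independently for different $i$. We use a maximal coupling at step $\lceil h_N/2\rceil$, and let the two chains move together afterwards if they agree at that step. Then
\begin{equation}\label{eq_coupling}
\Prob\bigl(\exists\, h\ge h_N/2:\eta_i(h)\ne\bar\eta_i(h)\bigr)\le Ce^{-ch_N/2}.
\end{equation}
For $i\le j$, we define random maps from $\Z$ to $\Z$ by
\[
\Phi_i(h)=h+\bar\eta_i(h)+\one_{\{i<0\}},\qquad\Phi_{i,j}=\Phi_{j-1}\circ\dots\circ\Phi_i,
\]
where $\Phi_{i,i}$ is the identity. Let $\mathcal G_j=\sigma(\bar\eta_i,\ i<j)$. These maps have three properties.
\begin{itemize}
\item[(a)] They are non-decreasing, because $\bar\eta_i(h+1)\ge\bar\eta_i(h)-1$ by \eqref{eq_transitions}.
\item[(b)] For each $k\in\Z$, the map $\Phi_{i,j}(\cdot+k)-k$ has the same law as $\Phi_{i,j}$, by stationarity.
\item[(c)] For fixed $i$ and $h$, the process $(\Phi_{i,j}(h)-\bar h(j))_{j\ge i}$ is a centered random walk whose increments are i.i.d.\ with variance $\sigma^2$. Indeed, $\bar h(j)-\bar h(j+1)+\one_{\{j<0\}}=1/2$. So the increment from $j$ to $j+1$ is $\bar\eta_j(\Phi_{i,j}(h))+1/2$, which is independent of $\mathcal G_j$ and distributed as $\bar\eta(0)+1/2$.
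\end{itemize}

The next lemma is the only link we need between the walk and the maps. Let $I=\{i\in\Z:|i-i_N|\le h_N/10\}$.

\begin{lemma}\label{lem_profile}
There are events $\mathcal A_N$ with $\Prob(\mathcal A_N)\to1$ on which the following holds for all $m\in\N$ and all $i\le j$ in $I$. If $X_m<i$ and $\ell_m(i)\ge3h_N/4$, then $\ell_m(j)=\Phi_{i,j}(\ell_m(i))$.
\end{lemma}

\begin{proof}
Let $j>X_m$. The last jump from $j$ before time $m$, if there is one, was a left jump, so $\ell^+_{m,j}=R_j(\ell_m(j))$. The crossings of the edge $\{j,j+1\}$ alternate in direction and $X_0=0$, so $\ell_m(j+1)=\ell^+_{m,j}+\one_{\{j<0\}}$. Hence
\begin{equation}\label{eq_recursion}
\ell_m(j+1)=\ell_m(j)+\eta_j(\ell_m(j))+\one_{\{j<0\}}\qquad\text{for }j>X_m.
\end{equation}
Set $\Gamma(j)=\Phi_{\min I,j}(\lfloor5h_N/8\rfloor)$. Let $\mathcal A_N$ be the event that, for all $j\in I$, the chains $\eta_j$ and $\bar\eta_j$ agree at every $h\ge h_N/2$, and $h_N/2\le\Gamma(j)\le3h_N/4$. The function $\bar h$ varies by at most $h_N/10$ on $I$, which is less than the margin $h_N/8$. So \eqref{eq_coupling}, (c) and Kolmogorov's maximal inequality give $\Prob(\mathcal A_N)\to1$.

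On $\mathcal A_N$, the assumption of the lemma gives $\ell_m(i)\ge\Gamma(i)$. If $j\ge i$ is in $I$ and $\ell_m(j)\ge\Gamma(j)$, then \eqref{eq_recursion} and (a) give $\ell_m(j+1)=\Phi_j(\ell_m(j))\ge\Gamma(j+1)$. We conclude by induction on $j$.
\end{proof}

For $z\in\R^2$ and $j\ge i(z)$, let $\Lambda_z(j)=\Phi_{i(z),j}(h(z))$. At time $T(z)$ the walker is at $i(z)-1$. Since $n=o(h_N)$, Lemma \ref{lem_profile} shows that for fixed $z$ and $K$, and for $N$ large,
\begin{equation}\label{eq_curve}
\ell_{T(z)}(j)=\Lambda_z(j)\qquad\text{on }\mathcal A_N,\text{ for }i(z)\le j\le i_N+Kn.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_heights}]
Consider the three points $z_-=(-K,-M/2)$, $z_+=(-K,M/2)$ and $0$. Suppose that for each of these points $z=(x,y)$,
\[
|\Lambda_z(j)-\bar h(j)-y\sqrt n|\le M\sqrt n/8\qquad\text{for }i(z)\le j\le i_N+Kn.
\]
By (c) and Kolmogorov's inequality, this has probability at least $1-600K\sigma^2/M^2$ for $N$ large. We choose $M\ge\max(1,4t)$ so that this bound is at least $1-\varepsilon$.

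Suppose also that $\mathcal A_N$ occurs. By \eqref{eq_curve}, $\ell_{T(z_-)}(i_N)<h_N=\ell_{T_0}(i_N)$, so $T(z_-)<T_0$. Likewise $\ell_{T(z_+)}(j)-\ell_{T_0}(j)\ge M\sqrt n/4$ for $i_N\le j\le i_N+Kn$. Summing over $j$ gives $T(z_+)-T_0\ge KMn^{3/2}/4\ge tn^{3/2}$. Local times are non-decreasing in time, so
\[
\Lambda_{z_-}(j)\le\ell_m(j)\le\Lambda_{z_+}(j)\qquad\text{for }|j-i_N|\le Kn\text{ and }T_0\le m\le T_0+tn^{3/2}.
\]
Thus $\mathcal H(K,t,M)$ occurs.
\end{proof}

\section{Lower bounds on the crossing times}\label{sec_crossings}

We first show that the range of $\Phi_{i,j}$ and the set of its points of increase are both sparse.

\begin{lemma}\label{lem_density}
There is a constant $C_1=C_1(w)$ such that, for all $i<j$ and $h\in\Z$,
\[
\Prob\bigl(h\in\Phi_{i,j}(\Z)\bigr)=\Prob\bigl(\Phi_{i,j}(h)<\Phi_{i,j}(h+1)\bigr)\le\frac{C_1}{\sqrt{j-i}}.
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{i,j}$. By (a) and (b), $\Phi(k)\to+\infty$ almost surely as $k\to+\infty$, so each point of $\Phi(\Z)$ has a largest preimage. By (b),
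\[
\Prob(h\in\Phi(\Z))=\sum_{k\in\Z}\Prob\bigl(\Phi(k)=h<\Phi(k+1)\bigr)=\sum_{k\in\Z}\Prob\bigl(\Phi(0)=h-k<\Phi(1)\bigr)=\Prob\bigl(\Phi(0)<\Phi(1)\bigr).
\]
Using (b) once more gives the equality in the statement.

For the bound, let $D_k=\Phi_{i,i+k}(1)-\Phi_{i,i+k}(0)\ge0$ and $\nu=\inf\{k:D_k=0\}$. We have $D_0=1$, and $D_k=0$ for $k\ge\nu$. Given $\mathcal G_{i+k}$, on $\{D_k=d\}$, the increment $D_{k+1}-D_k$ is distributed as $\bar\eta(d)-\bar\eta(0)$, so it is centered. Moreover
\[
\beta:=\inf_{d\ge1}\Prob\bigl(\bar\eta(d)\le\bar\eta(0)-1\bigr)>0,
\]
because each term is positive by \eqref{eq_transitions} and the terms have a positive limit by \eqref{eq_mixing}. The inequality $e^{-u}\ge1-u+\frac12u^2\one_{\{u<0\}}$ now gives, for $\lambda>0$,
\[
\E\bigl(e^{-\lambda D_{k+1}}\mid\mathcal G_{i+k}\bigr)\ge e^{-\lambda D_k}(1+\beta\lambda^2/2)\qquad\text{on }\{k<\nu\}.
\]
Hence $e^{-\lambda D_k}(1+\beta\lambda^2/2)^{-\min(k,\nu)}$ is a submartingale. Take $k=j-i$ and $\lambda=k^{-1/2}$. Then $(1+\beta\lambda^2/2)^k\ge1+\beta/2$, so
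\[
1-\lambda\le e^{-\lambda}\le\Prob(D_k=0)+\frac{\Prob(D_k>0)}{1+\beta/2}=1-\frac{\beta}{2+\beta}\,\Prob(D_k>0).
\]
This is the claim, with $C_1=1+2/\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_crossings}]
Let $K=\lceil|u|+|v|\rceil+1$, and take $M$ from Proposition \ref{prop_heights} with $\varepsilon/2$ in place of $\varepsilon$. Throughout the proof $N$ is large. Set $a=i_N+\lceil un\rceil$ and $b=i_N+\lfloor vn\rfloor-1$. Let $J$ be the set of sites of $[a,b]$ at distance at least $(v-u)n/4$ from both $a$ and $b$. Then $|J|\ge(v-u)n/3$. For $j\in J$, let
\[
U_j=\Phi_{a,j}(\Z),\qquad V_j=\{h\in\Z:\Phi_{j,b}(h)<\Phi_{j,b}(h+1)\}.
\]
These two sets are independent: the first depends on $\bar\eta_a,\dots,\bar\eta_{j-1}$ and the second on $\bar\eta_j,\dots,\bar\eta_{b-1}$.

Given $\kappa>0$, call $j$ \emph{bad} if there are $h\in U_j$ and $h'\in V_j$ with $|h-\bar h(j)|\le M\sqrt n$ and $|h-h'|\le\kappa\sqrt n$. At most $5M\kappa n$ pairs of integers satisfy these two inequalities. By independence and Lemma \ref{lem_density},
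\[
\Prob(j\text{ is bad})\le5M\kappa n\cdot\frac{4C_1^2}{(v-u)n}=\frac{20\,C_1^2M\kappa}{v-u}.
\]
We choose $\kappa$ so that the right-hand side equals $\varepsilon/4$. By Markov's inequality, with probability at least $1-\varepsilon/2$, at most half of the sites of $J$ are bad. We assume that this event, $\mathcal A_N$ and $\mathcal H(K,t,M)$ all occur. Between times $T_0$ and $T_0+tn^{3/2}$, the local times $\ell_m(j)$, $a\le j\le b$, are then at least $3h_N/4$, and $[a,b]\cap\Z\subset I$. This allows us to use Lemma \ref{lem_profile}.

Let $s,s'\in[0,t]$, in either order, satisfy $Y^N_s\le u$ and $Y^N_{s'}\ge v$. Between $T_0+sn^{3/2}$ and $T_0+s'n^{3/2}$ there are integer times $m$ and $m'$ with $X_m=a-1$ and $X_{m'}=b$. We claim that, for all $j\in J$,
\begin{equation}\label{eq_two_sets}
\ell_m(j)\in U_j\qquad\text{and}\qquad\ell_{m'}(j)\in V_j.
\end{equation}
The first assertion holds because $\ell_m(j)=\Phi_{a,j}(\ell_m(a))$. For the second, let $h'=\ell_{m'}(j)$, $m_1=\bT^-_{h',j}$ and $m_2=\bT^-_{h'+1,j}$, so that $m_1\le m'<m_2$. We have $X_{m_1}=X_{m_2}=j-1$. In particular, the walk jumps from $b$ to $b-1$ between times $m'$ and $m_2$. By Lemma \ref{lem_profile},
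\[
\Phi_{j,b}(h')=\ell_{m_1}(b)\le\ell_{m'}(b)<\ell_{m_2}(b)=\Phi_{j,b}(h'+1),
\]
which proves \eqref{eq_two_sets}.

Since $|\ell_m(j)-\bar h(j)|\le M\sqrt n$, it follows that $|\ell_m(j)-\ell_{m'}(j)|>\kappa\sqrt n$ for each $j\in J$ that is not bad. Therefore
\[
|s-s'|\,n^{3/2}\ge|m-m'|\ge\sum_{j\in J}|\ell_m(j)-\ell_{m'}(j)|>\frac{\kappa(v-u)}{6}\,n^{3/2}.
\]
The proposition holds with $\delta=\kappa(v-u)/6$.
\end{proof}

\section{Convergence of the order of the jumps}\label{sec_order}

Fix points $z_p=(x_p,y_p)$, $1\le p\le k$. In this section the processes are indexed by $x\ge\min_px_p$, and the one with index $p$ is constant until time $x_p$. Let
\[
W^N_p(x)=\frac{\Lambda_{z_p}(j)-\bar h(j)}{\sqrt n},\qquad\text{where }j=i_N+\lfloor n\max(x,x_p)\rfloor.
\]
\emph{Coalescing Brownian motions} $(W_p)_{p\le k}$ started from the $z_p$ are defined as follows. Take independent Brownian motions $\tilde W_p$ of variance $\sigma^2$, started from $y_p$ at time $x_p$. The path $W_p$ follows $\tilde W_p$ until it meets some $W_q$, $q<p$, at a time when both have started. From then on it follows $W_q$.

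\begin{lemma}\label{lem_coalescing}
The family $(W^N_p)_{p\le k}$ converges in distribution, in the Skorohod topology, to coalescing Brownian motions started from the $z_p$.
\end{lemma}

\begin{proof}
Let $\gamma(d)$ be the covariance of $\bar\eta(0)$ and $\bar\eta(d)$. Then $|\gamma|\le\sigma^2$, and $\gamma(d)\to0$ as $|d|\to\infty$, by \eqref{eq_mixing} and uniform integrability. For $p\ne q$, set $x_{pq}=\max(x_p,x_q)$ and
\[
Q^N_{pq}(x)=\frac1n\sum_{\lfloor nx_{pq}\rfloor\le j-i_N<\lfloor nx\rfloor}\gamma\bigl(\Lambda_{z_p}(j)-\Lambda_{z_q}(j)\bigr).
\]
By (c), the processes $W^N_p$ and $W^N_pW^N_q-Q^N_{pq}$ are martingales for the filtration $(\mathcal G_{i_N+\lfloor nx\rfloor})_x$. By (a), the difference $W^N_p-W^N_q$ cannot change sign after $x_{pq}$, so $|W^N_p-W^N_q|$ is a martingale from that time on.

By (c) and Donsker's theorem, each $W^N_p$ converges to a Brownian motion. Each $Q^N_{pq}$ is within $\sigma^2/n$ of a $\sigma^2$-Lipschitz function. So $(W^N,Q^N)$ is tight and its limit points are continuous. Let $(W,Q)$ be one of them. For each $x$, the fourth moment of $W^N_p(x)$ is bounded in $N$. The three martingale properties therefore pass to the limit, in the filtration generated by $(W,Q)$. In particular $\langle W_p,W_q\rangle=Q_{pq}$.

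Let $\nu_{pq}=\inf\{x\ge x_{pq}:W_p(x)=W_q(x)\}$. A non-negative martingale stays at $0$ once it gets there, so $W_p=W_q$ after $\nu_{pq}$. By the Skorohod representation theorem, we may assume that the convergence to $(W,Q)$ is almost sure. On compact subsets of $[x_{pq},\nu_{pq})$, the gap $\sqrt n\,|W^N_p-W^N_q|$ then tends to infinity uniformly. Since $\gamma$ vanishes at infinity, $Q_{pq}=0$ up to time $\nu_{pq}$.

Now let $\tilde W_p$ follow $W_p$ until time $\min_{q<p}\nu_{pq}$ (forever if $p=1$), and then continue with the increments of a new independent Brownian motion of variance $\sigma^2$. The $\tilde W_p$ are continuous martingales, with $\langle\tilde W_p\rangle_x=\sigma^2\max(x-x_p,0)$ and $\langle\tilde W_p,\tilde W_q\rangle=0$ for $p\ne q$. By Lévy's characterization they are independent Brownian motions. The $W_p$ are obtained from them by the coalescence rule above, which identifies the law of $W$.
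\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_order}]
Let $x_p<x_q$, and let $N$ be large. Then $i(z_p)<i(z_q)$, so $T(z_p)\ne T(z_q)$. Moreover $T(z_q)<T(z_p)$ if and only if $\ell_{T(z_p)}(i(z_q))\ge h(z_q)$. By \eqref{eq_curve}, on $\mathcal A_N$ this is equivalent to
\[
W^N_p(x_q)\ge W^N_q(x_q).
\]
In the limit, $W_q(x_q)=y_q$ while $W_p(x_q)$ is a non-degenerate Gaussian variable, so these two values are almost surely different. The result follows from Lemma \ref{lem_coalescing} and the continuous mapping theorem.
\end{proof}

\end{document}
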